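\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\cD}{\mathcal{D}}

\title{Realising the Tate cup-product by two diagonal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Galois module of prime order $p$, Newton described the cup-product of local Tate duality by a central simple algebra of dimension $p^2$ with explicit structure constants. We give a short proof of her theorem. The two generators of the algebra are diagonal in two bases related by the finite Fourier transform, and the structure constants are read off from one row of a matrix.
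\end{abstract}

\section*{Introduction}

Let $M$ be a Galois module of prime order $p$ over a field $K$ of characteristic different from $p$, and let $M^\vee$ be its Tate dual. Consider the pairing
\[
\cup:H^1(G_K,M)\times H^1(G_K,M^\vee)\longrightarrow H^2(G_K,\mu_p)\cong\Br(K)[p].
\]
The main theorem of \cite{Newton}, restated below as Theorem~\ref{main}, represents $f\cup g$ by an algebra $\cD$ of dimension $p^2$, with explicit generators and an explicit multiplication rule. We prove it by writing down a $p$-dimensional vector space $V$ over a Galois extension of $K$, with semilinear operators $e_s$ indexed by the Galois group, such that
\begin{enumerate}
\item the $e_s$ multiply according to the inverse of the cup-product cocycle, so the linear maps commuting with them form an algebra of class $f\cup g$;
\item the $e_s$ permute, up to scalars, both a basis of $V$ and its Fourier transform, and each of these bases supplies a diagonal generator.
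\end{enumerate}
Apart from elementary Galois cohomology, we use only crossed products and the double centraliser theorem.

Newton also obtains $\cD$ from the endomorphisms of a module over a crossed product, and our final comparison of coefficients is the one in \cite[\S5]{Newton}. The simplification comes from the second basis. It makes the second generator, its minimal polynomial and its powers visible at once. This replaces the generation lemma, the subgroup analysis and the conjugation calculations of \cite[\S\S2--4]{Newton}.

The operators $e_s$ are a semilinear form of the classical Schr\"odinger representation of a Heisenberg group, and its use to represent Brauer classes is well known. See \cite[\S2.3]{AA} for cyclic algebras, and \cite{Polishchuk} and \cite[\S4.3]{CFOSS} for Heisenberg and theta groups. Algebras attached to a pair of torsors under dual finite groups go back to Gamst and Hoechsmann \cite{GH}. None of these results is used below. We know of no earlier proof of the explicit rule other than Newton's.

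\section{Cocycles and the main theorem}

Our notation is as follows.
\begin{center}
\begin{tabular}{ll}
$K_s$, $G_K$ & a separable closure of $K$, and $\Gal(K_s/K)$\\
$M^\vee$ & $\Hom(M,\mu_p)$, written additively\\
$\langle a,\chi\rangle$ & the perfect $G_K$-equivariant pairing $\chi(a)$, for $a\in M$, $\chi\in M^\vee$\\
$H_M$, $H_{M^\vee}$ & the kernels of the actions of $G_K$ on $M$ and $M^\vee$\\
$f$, $g$ & nonzero classes in $H^1(G_K,M)$ and $H^1(G_K,M^\vee)$\\
$f_0$, $g_0$ & cocycles representing $f$ and $g$\\
$N_f$, $N_g$ & $H_M\cap\ker(f_0)$ and $H_{M^\vee}\cap\ker(g_0)$\\
$\alpha$, $\beta$ & generators over $K$ of the fixed fields of $\ker(f_0)$ and $\ker(g_0)$.
\end{tabular}
\end{center}
The indices $i,j,k,\ell$ run from $0$ to $p-1$. The cocycle identity shows that, for $s,t\in G_K$,
\begin{equation}\label{conj}
s(\alpha)=t(\alpha)\iff f_0(s)=f_0(t),\qquad
s(\beta)=t(\beta)\iff g_0(s)=g_0(t).
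\end{equation}
We assume that $N_f\neq N_g$, which is the standing hypothesis of \cite[Theorem~1.6]{Newton}.

\begin{theorem}[Newton]\label{main}
Choose $\sigma\in G_K$ which moves $\alpha$ and is trivial on the normal closure of $K(\beta,\mu_p)$. Choose $\rho\in G_K$ which moves $\beta$ and is trivial on the normal closure of $K(\alpha,\mu_p)$. Put
\[
\zeta=\langle f_0(\sigma),g_0(\rho)\rangle,\qquad
h_{ij}=\sum_{\ell}\zeta^{j\ell}\sigma^\ell(\alpha^i).
\]
For $b\in K(\beta)$, define $m_{ij}(b)\in K_s^{H_{M^\vee}}$ by $\rho^j(b)=\sum_i m_{ij}(b)\beta^i$.

Then $(h_{ij})_{i,j}$ is invertible, and $f\cup g$ is the class of a central simple $K$-algebra $\cD$ of dimension $p^2$ with the following description. It contains $K(\beta)$ and an element $z$ with the same minimal polynomial over $K$ as $\alpha$. The powers $1,z,\dots,z^{p-1}$ form a left $K(\beta)$-basis. For $b=\beta$, and more generally for every $b\in K(\beta)$, we have
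\begin{equation}\label{rule}
zb=\sum_{i,j}c_{ij}(b)\beta^iz^j,\qquad
\bigl(c_{ij}(b)\bigr)_{i,j}=\bigl(h_{1j}m_{ij}(b)\bigr)_{i,j}\,(h_{ij})_{i,j}^{-1},
\end{equation}
where all the $c_{ij}(b)$ lie in $K$.
\end{theorem}

\begin{remark}
In \cite{Newton}, $\alpha$ and $\beta$ are required to have trace zero; we do not need this. The rule is given there for $b=\beta$, and it is proved, as here, by constructing an algebra in which it holds. We do not assert that this single relation is an abstract presentation. The rule for all $b$ does specify every product in $\cD$, because $z(bz^j)=(zb)z^j$ and the minimal polynomial of $z$ is known.
\end{remark}

We first check that the data in the theorem make sense.

\begin{lemma}\label{setup}
Elements $\sigma$ and $\rho$ as in Theorem~\ref{main} exist. Any such pair has the following properties.
\begin{enumerate}
\item[(i)] The elements $f_0(\sigma^\ell)=\ell f_0(\sigma)$ exhaust $M$, and the elements $g_0(\rho^k)=kg_0(\rho)$ exhaust $M^\vee$. Hence $\zeta$ has order $p$, and the conjugates of $\alpha$ and $\beta$ are the $p$ distinct elements $\sigma^\ell(\alpha)$ and $\rho^k(\beta)$ respectively.
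\item[(ii)] The $m_{ij}(b)$ exist. They and the $h_{ij}$ lie in the fixed field of $\rho$, and $1,\beta,\dots,\beta^{p-1}$ are linearly independent over that field.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $H=H_M\cap H_{M^\vee}$ has index prime to $p$ and fixes $\mu_p$. So $f$ and $g$ remain nonzero on $H$, where $f_0$ and $g_0$ become surjective homomorphisms, equivariant for conjugation by $G_K$. If these had the same kernel, then $M\cong M^\vee$, giving $H_M=H_{M^\vee}=H$ and $N_f=N_g$. Thus the kernels are distinct subgroups of index $p$, and some $\sigma\in H$ has $g_0(\sigma)=0\neq f_0(\sigma)$. Since $g_0(\sigma s)=g_0(s)$ for all $s$, \eqref{conj} shows that $\sigma$ fixes every conjugate of $\beta$ and moves $\alpha$. We obtain $\rho$ symmetrically.

(i) Take any pair as in the theorem. By \eqref{conj}, $f_0(\sigma)$ and $g_0(\rho)$ are nonzero, so they generate $M$ and $M^\vee$. As $\sigma$ fixes $\beta$ and $\rho(\beta)$, we have $g_0(\sigma)=0$ and $\sigma g_0(\rho)=g_0(\sigma\rho)=g_0(\rho)$. So $\sigma$ acts trivially on $M^\vee$. It fixes $\mu_p$, so it also acts trivially on $M$. By symmetry, $\rho\in H$ too. The cocycle identity and \eqref{conj} now give (i).

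(ii) Let $F=K_s^{H_{M^\vee}}$. If $n\in G_K$ fixes $F(\beta)$, then $g_0(ns)=g_0(s)$ for all $s$, so $n$ fixes every conjugate of $\beta$. Hence $\rho^j(b)\in F(\beta)=\sum_iF\beta^i$. The element $\rho$ fixes $F$ because $\rho\in H$, and it fixes the $h_{ij}$ by its definition. Finally, a polynomial with $\rho$-invariant coefficients which vanishes at $\beta$ has the $p$ distinct roots $\rho^k(\beta)$.
\end{proof}

\section{Constructing the algebra}

Fix a finite Galois extension $L/K$ in $K_s$ which contains $\alpha$ and $\beta$ and whose absolute Galois group acts trivially on $M$ and $M^\vee$. Then $\mu_p\subset L$, and $f_0,g_0$ factor through $G=\Gal(L/K)$. The cup-product $f\cup g$ is inflated from the cocycle
\[
\varphi(s,t)=\langle f_0(s),\,sg_0(t)\rangle\qquad(s,t\in G).
\]
We use two textbook results.
\begin{itemize}
\item \emph{Crossed products} \cite[\S29]{Reiner}. For a normalised $2$-cocycle $\vartheta:G\times G\to L^*$, the algebra $A_\vartheta=\bigoplus_{s\in G}Le_s$ with $e_sx=s(x)e_s$ and $e_se_t=\vartheta(s,t)e_{st}$ is central simple over $K$. The map $\vartheta\mapsto[A_\vartheta]$ induces a group isomorphism $H^2(G,L^*)\cong\Br(L/K)$, compatible with inflation. As in \cite{Newton}, this is how $f\cup g$ is viewed in $\Br(K)$.
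\item \emph{Double centralisers} \cite[\S12.7]{Pierce}. If $A$ is central simple over $K$ and $V\neq0$ is a finite-dimensional left $A$-module, then $\End_A(V)$ is central simple over $K$ and $A\otimes_K\End_A(V)\cong\End_K(V)$.
\end{itemize}
By the cocycle identity, $G$ acts on the sets $M$ and $M^\vee$ by
\[
s*a=f_0(s)+sa,\qquad s*\chi=g_0(s)+s\chi.
\]

\begin{definition}
Let $V$ be the $L$-vector space with basis $\{u_\chi\}_{\chi\in M^\vee}$. For $s\in G$, let $e_s$ be the additive operator on $V$ given by
\[
e_s(xu_\chi)=s(x)\,\langle f_0(s),s\chi\rangle^{-1}u_{s*\chi}\qquad(x\in L).
\]
Let $\cD$ be the $K$-algebra of $L$-linear endomorphisms of $V$ which commute with every $e_s$.
\end{definition}

\begin{proposition}\label{class}
The algebra $\cD$ is central simple of dimension $p^2$ over $K$, and its class is $f\cup g$.
\end{proposition}

\begin{proof}
Each $e_s$ is $s$-semilinear, $e_1$ is the identity, and
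\begin{align*}
e_se_tu_\chi
&=\langle sf_0(t),st\chi\rangle^{-1}\,\langle f_0(s),\,sg_0(t)+st\chi\rangle^{-1}\,u_{(st)*\chi}\\
&=\varphi(s,t)^{-1}\,\langle f_0(st),st\chi\rangle^{-1}\,u_{(st)*\chi}
=\varphi(s,t)^{-1}e_{st}u_\chi.
\end{align*}
So $V$ is a left module over $A=A_{\varphi^{-1}}$, and $\cD=\End_A(V)$. Therefore $\cD$ is central simple and $A\otimes_K\cD\cong\End_K(V)$. This gives $[\cD]=-[A]=f\cup g$ and $\dim_K\cD=(p[L:K])^2/[L:K]^2=p^2$.
\end{proof}

\section{Diagonalising the generators}

For $a\in M$, put $v_a=\sum_{\chi}\langle a,\chi\rangle^{-1}u_\chi$. Orthogonality of characters gives
\begin{equation}\label{fourier}
pu_\chi=\sum_{a\in M}\langle a,\chi\rangle v_a,
\end{equation}
so the $v_a$ form a second basis of $V$. The $e_s$ permute this basis up to scalars too. Indeed, substituting $s\chi=s*\chi-g_0(s)$, we find
\begin{equation}\label{permute}
e_sv_a=\sum_\chi\langle s*a,s\chi\rangle^{-1}u_{s*\chi}
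=\langle s*a,g_0(s)\rangle\,v_{s*a}.
\end{equation}

By \eqref{conj} and Lemma~\ref{setup}(i), we may label the conjugates of $\alpha$ by $M$, and those of any $b\in K(\beta)$ by $M^\vee$, by setting
\[
\alpha_{f_0(t)}=t(\alpha),\qquad b_{g_0(t)}=t(b)\qquad(t\in G).
\]
Since $s*f_0(t)=f_0(st)$ and $s*g_0(t)=g_0(st)$, we have $s(\alpha_a)=\alpha_{s*a}$ and $s(b_\chi)=b_{s*\chi}$.

\begin{definition}
Define $L$-linear operators $z$ and $\hat b$ on $V$, for $b\in K(\beta)$, by
\[
zv_a=\alpha_av_a,\qquad \hat bu_\chi=b_\chi u_\chi.
\]
\end{definition}

\begin{proposition}\label{gens}
The operator $z$ lies in $\cD$ and has the same minimal polynomial over $K$ as $\alpha$. The map $b\mapsto\hat b$ is a $K$-algebra embedding of $K(\beta)$ in $\cD$.
\end{proposition}

\begin{proof}
By \eqref{permute}, $e_sv_a$ is a multiple of $v_{s*a}$. Hence
\[
e_szv_a=s(\alpha_a)e_sv_a=\alpha_{s*a}e_sv_a=ze_sv_a,
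\]
and $z\in\cD$. The same computation with the $u_\chi$ gives $\hat b\in\cD$. The operator $z$ is diagonal and its eigenvalues are the conjugates of $\alpha$, which gives its minimal polynomial. Each map $b\mapsto b_\chi$ is a $K$-embedding of fields, which gives the last claim.
\end{proof}

\section{Reading off the multiplication}

For $d\in\cD$, let $r_k(d)\in L$ be the coefficient of $u_0$ in $p\,d(u_{g_0(\rho^k)})$. The map $r_k$ is $K$-linear.

\begin{lemma}\label{row}
For $w,b\in K(\beta)$, we have $r_k(\hat w\,z^j\,\hat b)=w\,h_{jk}\,\rho^k(b)$.
\end{lemma}

\begin{proof}
Let $\chi=g_0(\rho^k)=kg_0(\rho)$. Then $\hat b$ multiplies $u_\chi$ by $\rho^k(b)$. Writing $a=f_0(\sigma^\ell)=\ell f_0(\sigma)$ in \eqref{fourier}, we get
\[
pz^ju_\chi=\sum_\ell\zeta^{k\ell}\sigma^\ell(\alpha^j)\,v_{\ell f_0(\sigma)}.
\]
Every $v_a$ has $u_0$-coefficient $1$, so this vector has $u_0$-coefficient $h_{jk}$. Finally, $\hat w$ multiplies $u_0$-coefficients by $w$.
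\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{class} and~\ref{gens}, it remains to establish the basis and the rule \eqref{rule}. The matrix $(h_{jk})_{j,k}$ is the product of the Vandermonde matrices $(\sigma^\ell(\alpha)^j)_{j,\ell}$ and $(\zeta^{k\ell})_{\ell,k}$, so it is invertible by Lemma~\ref{setup}(i).

Suppose that $\sum_j\hat w_jz^j=0$ with $w_0,\dots,w_{p-1}\in K(\beta)$. Applying $r_k$ gives $\sum_jw_jh_{jk}=0$ for every $k$, so all the $w_j$ vanish. Since $[K(\beta):K]=p$ and $\dim_K\cD=p^2$, the $z^j$ form a left $K(\beta)$-basis of $\cD$.

We can therefore write $z\hat b=\sum_{i,j}c_{ij}(b)\hat\beta^iz^j$ with $c_{ij}(b)\in K$. Applying $r_k$ to both sides, we obtain
\[
\sum_i h_{1k}m_{ik}(b)\,\beta^i=h_{1k}\rho^k(b)=\sum_i\Bigl(\sum_jc_{ij}(b)h_{jk}\Bigr)\beta^i.
\]
By Lemma~\ref{setup}(ii), we may compare the coefficients of $\beta^i$. This gives $h_{1k}m_{ik}(b)=\sum_jc_{ij}(b)h_{jk}$ for all $i$ and $k$, which is \eqref{rule} once $b$ is identified with $\hat b$.
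\end{proof}

\section{The Kummer example}

Take $M=\mu_p$ and $M^\vee=\mathbb{Z}/p\mathbb{Z}$, with $\langle a,\chi\rangle=a^\chi$. Let $\alpha^p\in K^*$ and $f_0(s)=s(\alpha)/\alpha$. The field $K(\beta)$ is cyclic over $K$, and we normalise $\rho$ so that $g_0(\rho)=1$. Then $\alpha_a=a\alpha$ and $b_\chi=\rho^\chi(b)$. By \eqref{fourier},
\[
zu_\chi=p^{-1}\sum_{a\in\mu_p}a^{\chi+1}\alpha\,v_a=\alpha u_{\chi+1}.
\]
Thus $z$ is $\alpha$ times a cyclic shift, so $z^p=\alpha^p$ and $zbz^{-1}=\rho^{-1}(b)$ in $\cD$. We recover the cyclic algebra of \cite[\S6]{Newton}, with the same sign.

\begin{thebibliography}{9}

\bibitem{AA}
B.~Antieau and A.~Auel, \emph{Explicit descent on elliptic curves and splitting Brauer classes}, arXiv:2106.04291.

\bibitem{CFOSS}
J.~Cremona, T.~Fisher, C.~O'Neil, D.~Simon and M.~Stoll, \emph{Explicit $n$-descent on elliptic curves, I. Algebra}, arXiv:math/0606580.

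\bibitem{GH}
J.~Gamst and K.~Hoechsmann, \emph{Quaternions g\'en\'eralis\'es}, C. R. Acad. Sci. Paris S\'er. A \textbf{269} (1969), 560--562.

\bibitem{Newton}
R.~Newton, \emph{Realising the cup-product of local Tate duality}, arXiv:1307.2795 (2013).

\bibitem{Pierce}
R.~S.~Pierce, \emph{Associative Algebras}, Graduate Texts in Mathematics 88, Springer, 1982.

\bibitem{Polishchuk}
A.~Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, arXiv:alg-geom/9511018.

\bibitem{Reiner}
I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\end{thebibliography}

\end{document}
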